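\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dd}{\hat\delta}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Tight Cell-Probe Bounds for Online $k$-Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online $k$-mismatch problem a fixed string of length $n$ is compared with the $n$ most recent symbols of a stream. After each arrival one bit is reported, namely whether the Hamming distance is at most $k$. Clifford, Jalsenius and Sach proved that reporting the distance itself takes $\Omega(\frac{\delta}{w}\log n)$ amortised time, for $\delta$-bit symbols and $w$-bit cells. We prove the same bound for the single bit, with an explicit fixed string. For polynomial alphabets we determine the zero-error cell-probe complexity for every threshold $k\le n-\operatorname{polylog} n$. It is $\Theta(1+\log^2k/w)$ when $k\le n/2$. If every output may be wrong with probability $1/3$, the lower bounds lose a factor of at most $O(\log\log\log n)$.
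\end{abstract}

\section{Introduction}

We study how long it takes to recognise approximate occurrences of a string in a stream. Exact occurrences can be recognised in constant time per symbol~\cite{Galil}. In contrast, Clifford, Jalsenius and Sach~\cite{CJS13} showed that computing the Hamming distance at every alignment takes $\Omega(\frac{\delta}{w}\log n)$ amortised time in the cell-probe model. Here $n$ is the length of the string, $\delta$ is the number of bits in a symbol and $w$ is the number of bits in a cell.

Their proof extracts $\Omega(\delta)$ bits about the stream from each output. It therefore says nothing about an algorithm that only has to tell whether the current alignment is close enough to count as an occurrence.

\begin{problem}[Online $k$-mismatch]
A string $F$ of length $n$ and a threshold $k$ are fixed. After each symbol of a stream arrives, and before the next one does, report whether the last $n$ symbols are within Hamming distance $k$ of $F$.
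\end{problem}

We say that an algorithm has \emph{amortised time} $\tau$ if, on every stream, any $k$ consecutive arrivals take expected time at most $k\tau$. For $k=\Omega(n)$ this agrees, up to a constant factor, with averaging over $n$ arrivals. Logarithms are in base two, and throughout the paper
\[
 2\le k<n,\qquad w\ge\max\{\delta,\log n\},\qquad
 \dd=\min\{\delta,\log k\},\qquad \beta=\log\big(1+\min\{k,n-k\}\big).
\]
The letter $C$ denotes a sufficiently large absolute constant. Our main result is the following.

\begin{theorem}\label{thm:zero}
For every $\delta\ge1$ and $k\le n-\log^Cn$ there is an explicit string $F$ for which every zero-error randomised algorithm for online $k$-mismatch has amortised time
\[
 \Omega\left(\frac{\dd}{w}\cdot\frac{\log k}{\log(2+\dd/\beta)}\right).
\]
\end{theorem}

For $k\le n/2$ the bound is simply $\Omega(\frac{\dd}{w}\log k)$. Taking $k=\lfloor n/2\rfloor$ and any $\delta=O(\log n)$ gives the full bound of~\cite{CJS13} from one bit of output per arrival. Very little is lost if the algorithm may make mistakes.

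\begin{theorem}\label{thm:error}
For every $\delta\ge1$ and $k\le n-\log^Cn$ there is an explicit string $F$ for which every randomised algorithm that gives each output correctly with probability at least $2/3$ has amortised time
\[
 \Omega\left(\frac{\dd}{w}\cdot\frac{\log k}{\log\big(2+\dd/\beta+(\dd/w)\log\log k\big)}\right).
\]
\end{theorem}

The dependence on $k$ and on $n-k$ in these theorems is genuine, as the next result shows. Its proof is in the appendix.

\begin{theorem}\label{thm:upper}
For every $F$ and $k$ there is a deterministic cell-probe algorithm for online $k$-mismatch with amortised time
\[
 O\left(1+\frac{\dd+\beta}{w}\cdot\frac{\log k}{\log(2+\dd/\beta)}\right).
\]
\end{theorem}

Theorems~\ref{thm:zero} and~\ref{thm:upper} match whenever $\delta=\Omega(\beta)$. For the usual choice of parameters we obtain the following picture.

\begin{corollary}\label{cor:final}
Let $\delta$ and $w$ be $\Theta(\log n)$, and let $k\le n-\log^Cn$. The zero-error amortised cell-probe complexity of online $k$-mismatch is
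\[
 \Theta\left(1+\frac{\log^2k}{\log n}\right)\ \text{ if }k\le n/2,
 \qquad
 \Theta\left(\frac{\log n}{\log\big(2+\frac{\log n}{\log(n-k)}\big)}\right)\ \text{ if }k>n/2.
\]
The bounded-error complexity is the same if $\min\{k,n-k\}\le n^{1/\log\log n}$, and is otherwise smaller by a factor of at most $O(\log\log\log n)$.
\end{corollary}

In particular the zero-error complexity is $\Theta(\log n)$ for $n^\varepsilon\le k\le n-n^\varepsilon$ and any fixed $\varepsilon>0$. In this range comparing the distance with $k$ is as hard as computing it.

\subsection{Technical contributions}

We use the information transfer method of \Patrascu\ and Demaine~\cite{PD}. Since the outputs have little entropy, the information has to be forced across by the inputs. One part of our stream carries random data, which contributes a random number of many bits to each later distance. A second part, arriving shortly before an output is due, \emph{steers} the distance so that the output compares this number with a value of our choice.

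A symbol changes any one distance by at most one, yet we must move a constant fraction of all distances by prescribed, polynomially large amounts. We do this with a digit expansion based on the Rudin--Shapiro polynomials~\cite{Rudin}. Digits are read off by parity, as in the coin-weighing construction of Cantor and Mills~\cite{CM}. The same expansion shows that the contribution of the data has almost maximal entropy. To realise the construction by Hamming distances we place symbols in the stream using Hall's theorem and the Sidon sets of Erd\H{o}s and Tur\'an~\cite{ET}. The idea of letting a symbol select a 0/1 vector that is added to the outputs comes from~\cite{CJS13}, where the fixed string is obtained non-constructively.

For zero-error algorithms we then adapt the separator argument that \Patrascu\ and Demaine devised for verifying partial sums~\cite{PD}. For bounded error we use the relation between comparison and augmented indexing~\cite{MNSW}. Here there are two further difficulties. The algorithm sees a large batch of comparisons before it answers any of them, and the identity of the transferred cells reveals something about these comparisons. Lemma~\ref{lem:index} deals with the first difficulty. We dilute the second by making the later of the two time intervals longer than the earlier one. Unequal intervals, with the opposite skew, were introduced in~\cite{CJS16}.

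\subsection{The cell-probe model}

Memory consists of cells of $w$ bits, and an address fits in a cell. Nothing else is remembered between arrivals. Computation is free, and the time taken by an arrival is one plus the number of cells read or written. The algorithm and the initial memory may depend arbitrarily on $F$ and $k$. The alphabet has $2^\delta$ symbols, and the window of the last $n$ symbols is initially $0^n$.

A randomised algorithm is a distribution over deterministic ones, which in the lower bounds may also know the current time. It has \emph{zero error} if its outputs are correct with probability one. It has \emph{bounded error} if, on every stream, each output is correct with probability at least $2/3$.

\subsection{Barriers to improving the bounds}

By Theorem~\ref{thm:upper}, no cell-probe argument can improve Theorem~\ref{thm:zero} when $\delta=\Omega(\beta)$. Our results fall short of a complete classification in three ways. First, we do not remove the factor $\log\log\log n$ for bounded error. It arises because naming a transferred cell costs about $\log\log n$ bits, and a similar triple logarithm appears in the bit-probe bounds of~\cite{PTa}. The remark in the appendix shows that our zero-error argument cannot simply be made to tolerate errors. Second, we do not treat thresholds within $\log^Cn$ of $n$. Third, we make no claim of tightness for $\delta=o(\beta)$. An upper bound of $O(\frac\delta w\log n)$ is stated in~\cite{CJS13}, but the partial distances it stores have $\Theta(\log n)$ bits, so we regard it as established only for $\delta=\Omega(\log n)$.

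\subsection{Previous results for $k$-mismatch and online lower bounds}

Offline algorithms for $k$-mismatch include those of Landau and Vishkin~\cite{LV} and of Amir, Lewenstein and Porat~\cite{ALP}. Online, the problem can be solved on a RAM in $O(\sqrt k\log k+\log n)$ time per symbol~\cite{CS}, and in small space with similar time~\cite{CKP}. The published lower bounds that we know of concern space~\cite{CJPS}.

Time lower bounds in the present setting began with convolution and multiplication~\cite{CJ}. The Hamming distance bound of~\cite{CJS13} was later extended to small cells, as $\Omega(\delta\log n/(w+\log\log n))$, and to outputs taken modulo the alphabet size~\cite{CJS15}. Other problems on binary streams were treated in~\cite{CJS16}. All of these arguments measure the entropy of the outputs. For one-bit outputs and $w\ge\log n$ they give no more than a constant.

Superlogarithmic bounds are now known for dynamic problems with Boolean answers, even with amortisation and errors~\cite{Ko2}. Building on~\cite{CGLS}, Ko~\cite{Ko1} has obtained such a bound for a Hamming distance threshold problem in which updates edit the pattern and each query chooses its alignment. A stream offers no such choice of queries, and Theorem~\ref{thm:upper} shows that superlogarithmic bounds do not hold for it.

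\section{Proof overview}\label{sec:overview}

We write $[a]=\{0,\dots,a-1\}$ and $\lambda=\log k$. Entropy and mutual information are denoted by $H$ and $I$, and we use their standard properties~\cite{CT}. Both lower bounds are trivial if $k$ is bounded, if $\dd<100$ or if $w>\lambda^2$. We therefore assume that $k$ is sufficiently large, $\dd\ge100$ and $\lambda\le w\le\lambda^2$.

We first pass to a linear problem. Identify a finitely supported sequence $x$ with the Laurent polynomial $\sum_tx(t)z^t$, so that products are convolutions. Call $x$ \emph{ternary} if its values lie in $\{-1,0,1\}$. Ternary polynomials $f_1,\dots,f_g$, called \emph{filters}, are \emph{admissible} if $g\le\lambda^2$, their degrees are below $k^{3/4}$, their supports are pairwise disjoint, and the union $\calS$ of these supports satisfies
\[
 |\calS|\le\min\{n-k,\ k^{1/50}\}.
\]
Time is measured in \emph{steps}, which are grouped into consecutive \emph{frames} of $m=2^{\lceil\lambda/2\rceil}$ steps. The first $m_0=\lceil k^{1/4}\rceil$ steps of each frame are \emph{idle}. An \emph{input} of length $\Lambda$ consists of ternary sequences $x_1,\dots,x_g$, one for each \emph{channel}, supported on the non-idle steps of $[\Lambda]$. Its \emph{response} is $\sum_cf_cx_c$. The following lemma is proved in Section~\ref{sec:string}.

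\begin{lemma}\label{lem:simulate}
For any admissible filters there are an explicit string $F$ of length $n$, an integer $\kappa=O(1+g/\dd)$, a multiple $\Lambda=\Theta(k/\kappa)$ of $m$, and an encoding of inputs of length $\Lambda$ as streams, with the following properties.
\begin{enumerate}
\item[(i)] The stream has at most $k$ symbols. It consists of a fixed prefix followed by $\kappa$ symbols for each step.
\item[(ii)] The symbols of a frame depend only on the input in that frame.
\item[(iii)] After the last symbol of step $t$, the Hamming distance between $F$ and the window is $k$ minus the response at $t$.
\end{enumerate}
\end{lemma}

An algorithm for $k$-mismatch therefore decides, at each step, whether the response is non-negative.

Fix an integer $D$ with $1\le D\le\lambda$. The \emph{levels} are the numbers $h=m(D+2)^j$, $j\ge0$, that are at most $k^{2/3}$. Their number $L$ satisfies $L\le\lambda$ and $L=\Theta(\lambda/\log(D+2))$. A \emph{cut} is a multiple $t_0$ of $m$ in $[\Lambda/4,3\Lambda/4]$. A level and a cut define two adjacent intervals of steps,
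\[
 J^-=[t_0-2h,\ t_0)\qquad\text{and}\qquad J^+=[t_0,\ t_0+Dh).
\]
Both are unions of frames and lie in $[\Lambda]$. Let $W$ and $R$ be the sets of cells probed during $J^-$ and $J^+$, respectively. The \emph{information transfer} is $W\cap R$. The next lemma is the core of the paper, and Sections~\ref{sec:hard} and~\ref{sec:transfer} are devoted to it. Expectations are over the input and the coins of the algorithm.

\begin{lemma}\label{lem:transfer}
There is a constant $C_1$ with the following property. For every even $r$ with $C_1\log\lambda\le r\le\beta/200$ there are $O(rD)$ admissible filters and two input distributions such that, for every level and every cut,
\begin{enumerate}
\item[(a)] under the first distribution, every zero-error algorithm satisfies
\[
 rDh=O\big(w\,\E|W\cap R|+\log(D+2)\,\E|W|+\E|R|/D\big);
\]
\item[(b)] under the second distribution, every bounded-error algorithm satisfies
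\[
 rDh=O\big((w+r\log\lambda)\,\E|W\cap R|+(r/\lambda)\,\E|W|\big).
\]
\end{enumerate}
\end{lemma}

To add up these inequalities we write $\langle A\rangle=\sum_h\frac mh\sum_{t_0}A(h,t_0)$ for any quantity $A$ that depends on the level and the cut. Let $T$ be the expected total number of probes.

\begin{lemma}\label{lem:sum}
We have $\langle h\rangle=\Omega(L\Lambda)$, and
\[
 \langle\E|W|\rangle\le2LT,\qquad \langle\E|R|\rangle\le DLT,\qquad \langle\E|W\cap R|\rangle\le4T.
\]
\end{lemma}

\begin{proof}
There are $\Omega(\Lambda/m)$ cuts. At level $h$ a given probe lies in $J^-$ for at most $2h/m$ cuts, and in $J^+$ for at most $Dh/m$ cuts. This proves the first three claims.

Charge each cell of $W\cap R$ to the pair formed by its last probe in $J^-$ and its first probe in $J^+$. These are consecutive probes of one cell, so there are no more pairs than probes. Suppose that the frames containing the two probes of a pair start $\ell$ steps apart. At level $h$ the pair is charged for at most $\min\{2h,\ell\}/m$ cuts, and for none unless $\ell<(D+2)h$. At most one level lies in $(\ell/(D+2),\ell]$. The weighted charge to the pair is therefore at most $2+\sum_{h>\ell}\ell/h\le4$.
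\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:zero} and~\ref{thm:error}]
For Theorem~\ref{thm:zero} let $r$ be the largest even integer that is at most $\beta/200$. For Theorem~\ref{thm:error} let it be the largest that is at most $\min\{\beta/200,\ w/\log\lambda\}$. Since $\beta\ge\min\{\lambda,C\log\lambda\}$ and $w\ge\lambda$, the choice $C=400C_1$ ensures that $r\ge C_1\log\lambda$. Put $D=\lceil\dd/r\rceil$ and apply Lemma~\ref{lem:simulate} to the filters of Lemma~\ref{lem:transfer}. As $rD\ge\dd$, we have $\kappa=O(rD/\dd)$, and so $rD\Lambda=\Omega(\dd k)$.

Apply $\langle\cdot\rangle$ to the relevant inequality of Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:sum}, the two cases give
\[
 rDL\Lambda=O\big((w+L\log(D+2))\,T\big)
 \qquad\text{and}\qquad
 rDL\Lambda=O\big((w+r\log\lambda)\,T\big).
\]
Both right-hand sides are $O(wT)$. Hence $T/k=\Omega(\dd L/w)$. Some stream of at most $k$ symbols therefore takes expected time $\Omega\big(k\dd\lambda/(w\log(D+2))\big)$. Substituting the value of $D$ proves both theorems.
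\end{proof}

\section{The hard instance}\label{sec:hard}

In this section we construct the filters and distributions of Lemma~\ref{lem:transfer}. Set
\[
 q=2^{12},\qquad C_1=100q,\qquad b=r/2+\lceil2\log\lambda\rceil+1,\qquad \rho=2b+2\lceil\log\lambda\rceil.
\]
Both $b$ and $\rho$ are $\Theta(r)$.

\subsection{A digit expansion for sequences}

The following matrices act on pairs of sequences, which we treat as column vectors:
\[
 Q_i=\begin{pmatrix}1&z^{2^i}\\1&-z^{2^i}\end{pmatrix},\qquad G_i=Q_0Q_1\cdots Q_{i-1}.
\]
Here $G_0$ is the identity. Multiplying a row $(P,P')$ by $Q_i$ gives $(P+P',\,z^{2^i}(P-P'))$. By induction, each row of $G_i$ consists of two ternary polynomials with disjoint supports in $[2^i]$. Let $(P_i,P_i')$ be the first row. Observe that
\[
 Q_i^{-1}(v_1,v_2)=\Big(\frac{v_1+v_2}2,\ z^{-2^i}\,\frac{v_1-v_2}2\Big).
\]
Thus $Q_i^{-1}$ does not increase the maximum norm, and $2^{i/2}G_i^{-1}$ is an orthogonal operator.

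Every pair $v=(v_1,v_2)$ of integer sequences can be written in exactly one way as
\begin{equation}\label{eq:digit}
 v=(e,0)+Q_iv',
\end{equation}
where $e$ is a 0/1 sequence and $v'$ is a pair of integer sequences. Indeed, $Q_i^{-1}(v_1-e,v_2)$ is integral precisely when $e=(v_1+v_2)\bmod2$.

\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item[(a)] The map $(e_0,\dots,e_{r-1})\mapsto\sum_{i<r}G_i(e_i,0)$ is injective on 0/1 sequences.
\item[(b)] There are ternary polynomials $p_0,\dots,p_{3\rho+1}$ of degree below $2^\rho$ such that every integer sequence $x$ with $\|G_\rho^{-1}(x,0)\|_\infty\le1$ equals $\sum_cp_cx_c$ for some ternary sequences $x_c$ supported in $\operatorname{supp}(x)-[2^\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (a) is $(e_0,0)+Q_0\big((e_1,0)+Q_1(\cdots)\big)$. The uniqueness of~\eqref{eq:digit} recovers $e_0,e_1,\dots$ in turn.

For (b), start from $(x,0)$ and apply~\eqref{eq:digit} for $i=0,\dots,\rho-1$. This gives
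\[
 (x,0)=\sum_{i<\rho}G_i(e_i,0)+G_\rho v,\qquad
 v=G_\rho^{-1}(x,0)-\sum_{i<\rho}Q_{\rho-1}^{-1}\cdots Q_i^{-1}(e_i,0),
\]
where $v$ is integral, and $v$ and the $e_i$ are supported in $\operatorname{supp}(x)-[2^\rho]$. The second identity shows that $\|v\|_\infty\le\rho+1$. Each component of $v$ is therefore a sum of $\rho+1$ ternary sequences with no larger support. The first identity gives $x=\sum_{i<\rho}P_ie_i+P_\rho v_1+P'_\rho v_2$. So we may take $P_0,\dots,P_{\rho-1}$ together with $\rho+1$ copies of each of $P_\rho$ and $P'_\rho$.
\end{proof}

\subsection{The filters and the two distributions}

There are $rD$ \emph{data channels}, indexed by $(a,i)\in[D]\times[r]$, and $3\rho+2$ \emph{steering channels}, indexed by $c\in[3\rho+2]$. Their filters are
\[
 f_{a,i}=\sum_{\text{levels }h}z^{(a+2)h+i2^r}P_i
 \qquad\text{and}\qquad
 f_c=z^{c2^\rho}p_c.
\]
The bounds on $r$ give
\[
 |\calS|\le\lambda^22^r+(3\rho+2)2^\rho\le2^{2r}\le\min\{n-k,\ k^{1/50}\}.
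\]
In particular $r2^r<m$, and the steering filters have degree below $m/4$. The data terms of level $h$ occupy disjoint subintervals of $[2h,(D+2)h)$. It follows that the filters are admissible.

At every non-idle step each data channel receives an independent uniform sign. Let $Y$ be the response of the data channels alone, and let
\[
 y(t)=\big(Y(t)+2^{b-1}\big)\bmod2^b,
\]
which we also view as a string of $b$ bits, most significant first.

Divide the second half of each frame into \emph{groups} of $q$ consecutive steps. Each group $s$ gets an independent uniform sign $\varepsilon_s$, and is \emph{live} if $\varepsilon_s=1$. It also gets a step $t_s$ in the group and a number $\pi_s\in[2^b]$. The two distributions differ only in how these are chosen.
\begin{itemize}
\item In the first distribution, $t_s$ is the first step of the group and $\pi_s=y(t_s)$.
\item In the second, we draw an independent uniform pair $K_s=(i_s,j_s)\in[q]\times[b]$. Then $t_s$ is step number $i_s$ of the group, and $\pi_s$ consists of the first $j_s$ bits of $y(t_s)$, followed by a one and then by zeros.
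\end{itemize}

The \emph{target} of a frame is the sequence $x$ with $x(t_s)=\varepsilon_s(2^{b-1}-\pi_s)$ for the groups $s$ of that frame, and zero elsewhere. If $\|G_\rho^{-1}(x,0)\|_\infty\le1$, we choose sequences $x_c$ as in Lemma~\ref{lem:digits}(b), by a fixed rule, and feed $z^{-c2^\rho}x_c$ to steering channel $c$. These inputs lie in the non-idle part of the frame, and their response is exactly $x$. Otherwise the frame \emph{fails} and its steering inputs are zero. In both cases the steering inputs of a frame have no response outside that frame.

Call an outcome \emph{good} if no frame fails and $|Y(t)|<2^{b-1}$ for all $t\in[\Lambda]$. In a good outcome,
\begin{equation}\label{eq:compare}
 \text{the response at $t_s$ is }\ y(t_s)-\pi_s\ \text{ for every live group }s.
\end{equation}

\begin{lemma}\label{lem:good}
Under either distribution the outcome is good with probability at least $1-k^{-2}$.
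\end{lemma}

\begin{proof}
Each $Y(t)$ is a sum of at most $\lambda^22^r$ independent signs, and $2^{b-1}\ge\lambda^22^{r/2}$. By Hoeffding's inequality, $|Y(t)|\ge2^{b-1}$ has probability at most $2e^{-\lambda^2/2}$.

Now condition on all $t_s$ and $\pi_s$, which are independent of the signs $\varepsilon_s$. For the target $x$ of a frame, each entry of $G_\rho^{-1}(x,0)$ has the form $\sum_s\varepsilon_sa_s$ with $\sum_sa_s^2\le2^{2b-\rho}\le\lambda^{-2}$. Its absolute value exceeds one with probability at most $2e^{-\lambda^2/2}$. At most $2m$ entries per frame can be non-zero. A union bound over at most $3k$ events completes the proof.
\end{proof}

\subsection{The entropy of the data}

Fix a level $h$ and a cut $t_0$. The interval $J^+$ contains $N=Dh/(2q)$ groups. Let $X$ be the data in $J^-$. Under the second distribution, let $K$ be the list of pairs $K_s$ for the groups in $J^+$. Let $Z$ consist of all the remaining independent random choices. It includes every $\varepsilon_s$, the coins of the algorithm, and any auxiliary randomness introduced below.

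By Lemma~\ref{lem:simulate}(ii), $Z$ determines the stream before $J^-$, and $(X,Z)$ determines the stream before $J^+$. The sequence $y$ is also a function of $(X,Z)$.

\begin{lemma}\label{lem:entropy}
For every set $J\subseteq J^+$ that is determined by $Z$,
\[
 H\big(y|_J\ \big|\ Z\big)\ge b\,\E|J|-bN/8.
\]
\end{lemma}

\begin{proof}
Call the data at the non-idle steps of $[t_0-2h,\ t_0-h-r2^r)$ \emph{hidden}, and condition on all other data as well as on $Z$. Terms of lower levels have exponents below $h$, and terms of higher levels have exponents at least $2(D+2)h$. So the hidden data affects $Y$ on $J^+$ only through the terms of level $h$. Through these, channel $(a,i)$ affects only the block $t_0+ah+[h]$.

Fix $a$. Write the hidden signs of channel $(a,i)$ as bits, and let $e_i$ be this 0/1 sequence delayed by $(a+2)h+i2^r$ steps. Put $(v_1,v_2)=\sum_{i<r}G_i(e_i,0)$. Both components are supported in the block, and on the block $Y$ equals $2v_1$ plus a known sequence. By Lemma~\ref{lem:digits}(a),
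\[
 H(v_1,v_2)\ge r\,(h-r2^r-hm_0/m)\ge(r-1)h.
\]
Each entry of $v_2$ is a signed sum of at most $2^r$ independent bits. An integer variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$, so this entry has entropy at most $r/2+2$. Hence $H(v_1)\ge(r/2-3)h$. Different blocks use different channels, and therefore
\[
 H\big(Y|_{J^+}\ \big|\ Z\big)\ge(r/2-3)Dh.
\]

In a good outcome $y$ determines $Y$, and $|Y(t)|\le k$ always. By Lemma~\ref{lem:good}, replacing $Y$ by $y$ loses at most two bits. Thus $H(y|_{J^+}\mid Z)\ge(b-3\log\lambda)Dh$. The entries outside $J$ account for at most $b\,\E|J^+\setminus J|$ bits. Finally, $3Dh\log\lambda=6qN\log\lambda\le bN/8$, because $b\ge50q\log\lambda$.
\end{proof}

\section{Information transfer from one-bit outputs}\label{sec:transfer}

We keep the level and the cut fixed. Let $M$ list the addresses of the cells in $W\cap R$, together with their contents at the end of $J^-$. Writing down the length of the list and then its entries shows that
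\begin{equation}\label{eq:message}
 H(M)\le2w+2w\,\E|W\cap R|.
\end{equation}
The term $2w\le2\lambda^2$ is negligible in comparison with $bN=\Theta(rDh)$.

\subsection{Zero error -- the proof of Lemma~\ref{lem:transfer}(a)}

Include in $Z$ an infinite sequence of independent random sets of cells $\Psi_1,\Psi_2,\dots$, each containing every cell independently with probability $1/(D+1)$. Let $\iota$ be the first index for which $\Psi_\iota$ contains $W\setminus R$ and is disjoint from $R\setminus W$. Given $W$ and $R$, the index $\iota$ is geometric with mean at most $(D+1)^{|W|}(1+1/D)^{|R|}$. A positive integer $j$ has a prefix-free code of length at most $2\log j+1$, so Jensen's inequality gives
\begin{equation}\label{eq:separator}
 H(\iota)\le1+2\log(D+1)\,\E|W|+4\,\E|R|/D.
\end{equation}

Let $y^*$ list the values $y(t_s)$ for the live groups of $J^+$. We claim that $(Z,M,\iota)$ determines $y^*$ among good outcomes. Take two good outcomes $(X,Z)$ and $(X',Z)$ with the same $M$ and $\iota$, and use primes for quantities belonging to the second. Form the hybrid input that follows the first outcome before $t_0$ and the second from $t_0$ onwards. By Lemma~\ref{lem:simulate}(ii), its stream is the corresponding hybrid of the two streams.

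Every cell of $R'$ has the same contents at the end of $J^-$ in both outcomes. This is immediate for a cell listed in $M$. Any other cell of $R'$ lies in $R'\setminus W'$, and hence outside $\Psi_\iota$. Since each cell of $W$ is either listed in $M$ or belongs to $\Psi_\iota$, this cell is outside $W$ as well. Neither run touches it during $J^-$, and the runs agree before $J^-$.

It follows that during $J^+$ the algorithm behaves on the hybrid exactly as it does in the second outcome. Let $s$ be a live group of $J^+$. By~\eqref{eq:compare}, the response at $t_s$ in the second outcome is zero, so the algorithm reports that the distance is at most $k$. The hybrid has the data of the first outcome and, in $J^+$, the steering of the second. Its response at $t_s$ is therefore $y(t_s)-y'(t_s)$. The algorithm is correct on the hybrid, so $y(t_s)\ge y'(t_s)$. Exchanging the two outcomes gives equality, which proves the claim.

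By the claim and Lemma~\ref{lem:good}, $H(y^*\mid Z,M,\iota)\le1+k^{-2}bN\le2$. The expected number of live groups is $N/2$, so Lemma~\ref{lem:entropy} yields
\[
 3bN/8\le H(y^*\mid Z)\le H(M)+H(\iota)+2.
\]
Together with~\eqref{eq:message} and~\eqref{eq:separator}, this proves part (a). \qed

\subsection{Bounded error -- the proof of Lemma~\ref{lem:transfer}(b)}

Under the second distribution, comparing $y(t_s)$ with $\pi_s$ reveals the bit of $y(t_s)$ that follows a given prefix. The next lemma, proved in Section~\ref{sec:index}, says that such bits are hard to guess. This remains true when all the prefixes are given at once and the side information depends weakly on which bits are requested.

\begin{lemma}\label{lem:index}
Suppose that $\log(qb)\le b$. Let $y=(y_1,\dots,y_N)$ be random, where each $y_s$ is a list of $q$ strings of $b$ bits. Let $K=(K_1,\dots,K_N)$ be uniform on $([q]\times[b])^N$, with $K_s=(i_s,j_s)$. Let $B_s$ consist of $K_s$ and the first $j_s$ bits of string $i_s$ of $y_s$, and let $\xi_s$ be the next bit of that string. Suppose that a random variable $Z'$ satisfies
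\[
 H(y\mid Z')\ge(q-1)bN\qquad\text{and}\qquad I(K;y,Z')\le N/q.
\]
Then any guesses for $\xi_1,\dots,\xi_N$ that are functions of $Z'$ and $B=(B_1,\dots,B_N)$ have average error probability at least $1/2-3/\sqrt q$.
\end{lemma}

Number the groups of $J^+$ from $1$ to $N$. Let $y_s$ list the values of $y$ on group $s$, and put $Z'=(Z,M)$. As $B_s$ determines $t_s$ and $\pi_s$, the pair $(Z,B)$ determines the stream during $J^+$. From $(Z',B)$ we can therefore simulate the algorithm during $J^+$. When a cell is first probed, its contents are either listed in $M$ or unchanged since the start of $J^-$, and in the latter case $Z$ determines them.

For a live group, guess $\xi_s=1$ exactly when the algorithm reports distance at most $k$ at the end of step $t_s$. For any other group, guess by a fair coin included in $Z$. We have $y(t_s)\ge\pi_s$ if and only if $\xi_s=1$. By~\eqref{eq:compare} and Lemma~\ref{lem:good}, each guess is wrong with probability at most
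\[
 \frac12\cdot\frac13+\frac12\cdot\frac12+k^{-2}<\frac12-\frac3{\sqrt q}.
\]
So one of the two conditions on $Z'$ in Lemma~\ref{lem:index} fails. By Lemma~\ref{lem:entropy}, the first holds if $H(M)\le bN/2$. For the second, recall that $y$ is a function of $(X,Z)$, which is independent of $K$. Hence
\[
 I(K;y,Z')\le I(K;X,Z,M)=I(K;M\mid X,Z)\le H(M\mid X,Z).
\]
Whichever condition fails, we obtain
\begin{equation}\label{eq:either}
 H(M)+b\,H(M\mid X,Z)\ge bN/q.
\end{equation}

Given $(X,Z)$, the set $W$ and its contents at the end of $J^-$ are known. It is then enough to describe $W\cap R$ as a subset of $W$, a saving familiar from~\cite{PTh}. Code this subset using the distribution that includes each cell of $W$ independently with probability $1/(1+\lambda)$. This gives
\[
 H(M\mid X,Z)\le\log\lambda\cdot\E|W\cap R|+\log(1+1/\lambda)\,\E|W|.
\]
Substituting this bound and~\eqref{eq:message} into~\eqref{eq:either} proves part (b). \qed

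\subsection{Many comparisons at once -- the proof of Lemma~\ref{lem:index}}\label{sec:index}

We condition on the lists before $s$ and on the prefixes after $s$. The resulting sum telescopes, in the manner of the sum identity of Csisz\'ar and K\"orner~\cite{CK}. Define
\[
 V_s=(Z',y_{<s},B_{>s}),\qquad \Phi_s=I(K_{\le s};\,Z',y_{\le s},B_{>s}).
\]
Then $\Phi_0=0$ and $\Phi_N\le N/q$. Moreover $\Phi_s=I(K_{\le s};V_s,y_s)$ and $\Phi_{s-1}=I(K_{<s};V_s,B_s)$. The variable $K_s$ is independent of $K_{<s}$, and $(y_s,K_s)$ carries the same information as $(y_s,B_s)$. The chain rule therefore gives
\begin{align}
 \Phi_s&=I(K_s;V_s,y_s)+I(K_{<s};V_s,y_s,B_s)\notag\\
 &=I(K_s;V_s,y_s)+\Phi_{s-1}+I(K_{<s};y_s\mid V_s,B_s).\label{eq:telescope}
\end{align}

Next, put $\gamma_s=1-H(y_s\mid V_s)/(qb)$. Since $H(B)\le N(b+\log(qb))\le2bN$,
\[
 \sum_sH(y_s\mid V_s)\ge\sum_sH(y_s\mid Z',y_{<s},B)=H(y\mid Z',B)\ge(q-3)bN.
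\]
The average of the $\gamma_s$ is thus at most $3/q$.

Fix $s$. The guess for $\xi_s$ is a function of $(V_s,B_s,K_{<s})$, because $K_{<s}$ and $y_{<s}$ determine $B_{<s}$. We compare the true law of $(V_s,y_s,K_s,K_{<s})$ with an ideal law, defined as follows. Draw $(V_s,y_s)$ from its true law and draw $K_s$ uniformly and independently. This defines $B_s$. Then draw $K_{<s}$ from its true conditional law given $(V_s,B_s)$, or from an arbitrary fixed law where this is undefined. By~\eqref{eq:telescope}, the relative entropy of the true law with respect to the ideal one is exactly $\Phi_s-\Phi_{s-1}$.

Under the ideal law, $K_{<s}$ is independent of $\xi_s$ given $(V_s,B_s)$. Write $y_s[i]$ for string $i$ of $y_s$. Averaging over $K_s$ and applying the chain rule within each string, we find that under this law
\[
 H(\xi_s\mid V_s,B_s,K_{<s})=\frac1{qb}\sum_{i\in[q]}H(y_s[i]\mid V_s)\ge1-\gamma_s.
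\]
By Pinsker's inequality, the guess errs with probability at least $1/2-\sqrt{\gamma_s}$ under the ideal law. A second application shows that its true error probability is at least
\[
 1/2-\sqrt{\gamma_s}-\sqrt{\Phi_s-\Phi_{s-1}}.
\]
By concavity, the average over $s$ is at least $1/2-\sqrt{3/q}-\sqrt{1/q}\ge1/2-3/\sqrt q$. \qed

\section{A string that simulates many channels}\label{sec:string}

It remains to prove Lemma~\ref{lem:simulate}. We first turn the response into sums of 0/1 sequences and then realise each sum as a number of matches.

\subsection{The structure of $F$}

Split the channels into \emph{bundles} of at most $d=\lfloor\dd/100\rfloor$ channels. The input to a bundle at one step takes one of at most $\sigma=3^d\le2^{\dd/60}$ values. We call these values \emph{types} and number them by elements of $[\sigma]$. Let $\calS'$ be the union of the supports of the bundle's filters. For a type $\alpha$ that gives channel $c$ the value $\alpha_c$, the sequence $\mathbf 1_{\calS'}+\sum_c\alpha_cf_c$ takes values in $\{0,1,2\}$, because the supports are disjoint. Write it as $v_\alpha+v'_\alpha$, where both terms are 0/1 sequences supported in $\calS'$.

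Precede step $0$ by $\lceil k^{3/4}/m\rceil$ frames of zero input, and let $\alpha(u)$ be the type at step $u$. For $t\in[\Lambda]$,
\begin{equation}\label{eq:bundle}
 \sum_uv_{\alpha(u)}(t-u)+\sum_uv'_{\alpha(u)}(t-u)=|\calS'|+\sum_{c\text{ in the bundle}}(f_cx_c)(t).
\end{equation}
The stream begins one frame earlier still. That first frame contributes no terms to the sums and only provides room for symbols.

Set $\kappa=14\lceil g/d\rceil$ and $\Lambda=m\lfloor k/(2\kappa m)\rfloor$. Since $\kappa=O(\lambda^2)$, the whole stream has at most $k$ symbols. For $j\in[\kappa]$, \emph{track} $j$ of the stream consists of the $j$th symbol of each step. Track $j$ of $F$ has the symbol $F[n-\kappa(\tau+1)+j]$ at \emph{lag} $\tau$. At the end of step $t$, lag $\tau$ of each track of $F$ is aligned with step $t-\tau$ of the same track of the stream. We give seven tracks to each of the two sums on the left of~\eqref{eq:bundle}, and describe those of the first sum.

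Let $p$ be a prime with $2\sigma\le p\le4\sigma$. For $\alpha\in[\sigma]$ define
\[
 A_\alpha=\{\,2pi+(i^2\bmod p)+\alpha\ :\ i\in[p]\,\}\subseteq[2p^2].
\]
These sets are pairwise disjoint. Each is a Sidon set~\cite{ET}, meaning that a non-zero difference of two of its elements determines them. Indeed, equal non-zero differences for the index pairs $(i,j)$ and $(i',j')$ force first $i-j=i'-j'\ne0$ and then $i+j\equiv i'+j'\pmod p$.

Since $2p^2\le32\cdot2^{\dd/30}\le2^\delta-2$, the alphabet has room for a \emph{label} for every $a\in[2p^2]$, in addition to the symbol $0$ and a symbol $\ast$ that never occurs in the stream. Let $\Delta$ be the least prime that divides no non-zero difference of elements of $\calS$. At most $|\calS|^2\lambda$ primes are excluded, so $\Delta\le k^{1/20}$. In particular $3p^2\Delta<m_0$.

In each of the seven tracks of $F$, put the label $a$ at lag $\tau+a\Delta$ whenever $a\in A_\alpha$ and $v_\alpha(\tau)=1$. These lags are distinct by the choice of $\Delta$, and the corresponding positions are among the last $k$ of $F$. Once all sums have been treated, set the first $n-k-|\calS|$ symbols of $F$ to $0$ and every remaining symbol to $\ast$.

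\subsection{Placing the symbols -- the proof of Lemma~\ref{lem:simulate}}

Suppose that a label $a\in A_{\alpha(u)}$ is put at step $u-a\Delta$ of one of the seven tracks of the stream. For every $t$, it then produces exactly $v_{\alpha(u)}(t-u)$ matches at the end of step $t$. We need to choose one such label for each $u$ in such a way that no step receives more than seven.

Within each frame, cut each residue class modulo $\Delta$ into consecutive \emph{batches} of $(p^2-1)/2$ steps, the last of which may be shorter. We claim that the steps of a batch can be given distinct destinations. Let $U$ be a non-empty subset of the batch, and let $U'\subseteq U$ consist of the steps of its most frequent type $\alpha$. Then $|U'|\ge|U|/\sigma$. By the Sidon property, the equation $u-a\Delta=u'-a'\Delta$ has at most $p|U'|+|U'|^2$ solutions with $u,u'\in U'$ and $a,a'\in A_\alpha$. By the Cauchy--Schwarz inequality, the number of destinations available to $U'$ is at least
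\[
 \frac{(p|U'|)^2}{p|U'|+|U'|^2}\ge\frac12\min\{p|U'|,\ p^2\}\ge|U|.
\]
Hall's theorem now proves the claim. We choose the destinations by a fixed rule that depends only on the types in the batch.

A step can receive labels only from $2p^2$ consecutive members of its residue class. These members contain at most four full batches and one short batch, and they meet at most two other batches. So a step receives at most seven labels. Assign them to the seven tracks in the order of their batches, and fill all unused positions with $0$.

A batch that can send a label into the preceding frame lies within the first $3p^2\Delta$ steps of its own frame. These steps are idle, so the labels of this batch do not depend on the input. This proves (ii), and also shows that the prefix in (i) is fixed.

Finally, sum~\eqref{eq:bundle} over the bundles. At the end of step $t$ the number of matching labels is $|\calS|$ plus the response at $t$. At most $k$ symbols have arrived, so the $n-k-|\calS|$ zeros of $F$ all face zeros of the initial window. There are no other matches. The Hamming distance is therefore $k$ minus the response, which proves (iii). \qed

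\appendix

\section{The matching upper bound}

We prove Theorem~\ref{thm:upper} by refining the block decomposition used in~\cite{CEPP,CJS13}. Divide the stream into \emph{phases} of $k$ arrivals, and keep the position within the phase in one cell. For each alignment ending in the current phase we accumulate a \emph{counter}. If $k\le n/2$ it counts mismatches, capped at $k+1$. Otherwise it counts matches, capped at $n-k$. A counter has $O(\beta)$ bits, and its final value determines the output.

\paragraph{Between phases.} We keep a summary of the past in $O(k)$ cells. If $k>n/2$, the summary is the window itself. If $k\le n/2$, let $\ell\le n$ be largest such that the last $\ell$ symbols are within distance $k$ of the first $\ell$ symbols of $F$. The summary consists of $\ell$ and the positions and symbols of the mismatches, so it determines those $\ell$ symbols. An alignment that overlaps the past in more than $\ell$ symbols already has more than $k$ mismatches.

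In both cases the summary determines the contribution of the past to every counter of the phase. The next value of $\ell$ is at most $\ell+k$, so the summary and the $k$ new symbols also determine the next summary. All of this takes $O(k)$ probes per phase.

\paragraph{Within a phase.} During its own phase a symbol is compared only with the last $k$ symbols of $F$. After merging all symbols that do not occur there, we can store a second, packed copy of the phase with $O(\dd)$ bits per symbol.

Let $B=2+\lfloor\dd/\beta\rfloor$, and form a $B$-ary tree whose nodes at height $i$ are the consecutive blocks of $B^i$ arrivals, the last of which may be shorter. Every node keeps a packed array of counters, one for each of its arrivals. The array of the root is initialised from the summary. When any other node begins, it copies its part of its parent's array. When it ends, we read its symbols and add their contribution to the remaining counters of the parent. A leaf thus receives a counter that accounts for all earlier symbols, and the arriving symbol completes it.

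A node at height $i$ below the root costs $O(1+B^i(\dd+B\beta)/w)$ probes, and $B\beta=O(\dd+\beta)$. There are $O(k/B^i)$ such nodes and $O(\log k/\log B)$ heights. A phase therefore takes time
\[
 O\left(k+\frac{k(\dd+\beta)\log k}{w\log B}\right).
\]
Any $k$ consecutive arrivals meet at most two phases, which proves the theorem. \qed

\paragraph{Remark.} Let $k=\lfloor n/2\rfloor$ and $\delta,w=\Theta(\log n)$, and consider testing whether the distance \emph{equals} $k$. The proof of Lemma~\ref{lem:transfer}(a) applies to this test as well, so its zero-error complexity is $\Theta(\log n)$. With bounded error we may keep the whole window as the summary and count mismatches modulo a prime chosen at random from the first $3\lceil\log n\rceil$ primes. The counters then have $O(\log\log n)$ bits, and the algorithm above takes $O(\log n/\log\log n)$ amortised time. Errors therefore provably help with testing equality. This is why Theorem~\ref{thm:error} needs comparisons at random precisions.

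\end{document}
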